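\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\title{Murphy's Law for Calabi-Yau Algebras of Dimension Four and Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\Def}{\operatorname{Def}}
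\newcommand{\Dgr}{\operatorname{Def}^{\mathrm{gr}}}
\newcommand{\Dcy}{\operatorname{Def}^{\mathrm{cy}}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\divu}{\operatorname{div}}

\begin{document}
\begin{abstract}
Calabi-Yau algebras of dimension at most three have unobstructed deformations. We show that in dimension four arbitrary obstructions occur. Every singularity defined over $\mathbb{Q}$ is, up to a smooth factor, the space of graded Calabi-Yau deformations of a connected graded $4$-Calabi-Yau algebra.

In dimension five we obtain the same conclusion for noetherian Artin-Schelter regular domains. Both results also hold for the space of all graded deformations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic zero. Let $A$ be a $d$-Calabi-Yau algebra in the sense of Ginzburg \cite{Gi}, with volume class $\eta\in\HH_d(A)\cong\HC^-_d(A)$. De Thanhoffer de V\"olcsey and Van den Bergh \cite{dTVdB} proved that the obstructions for the deformation functor $\Def_{A,\eta}$ of this pair lie in
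\[
\ker\bigl(\HC^-_{d-3}(A)\longrightarrow\HC^{\mathrm{per}}_{d-3}(A)\bigr).
\]
The kernel is zero for $d\le 3$. It is well known that obstructions exist for $d=4$, since a divergence free bivector field on affine $4$-space need not be Poisson. The question is then whether the Calabi-Yau property still restricts the singularities of the deformation space once $d$ is a fixed number greater than three.

The tangent space of $\Def_{A,\eta}$ is usually infinite dimensional. To obtain honest singularities we take $A$ connected graded and consider the functors
\[
\Dcy_A\subset\Dgr_A
\]
of graded Calabi-Yau deformations and of all graded deformations. Both have noetherian hulls. Let $X$ be a scheme of finite type over $\mathbb{Q}$ and let $x\in X(k)$. We say that a functor \emph{has the singularity type of $(X,x)$} if its hull and $\widehat{\cO}_{X_k,x}$ become isomorphic after adjoining power series variables to each. Following Vakil \cite{Va}, a class of deformation problems satisfies \emph{Murphy's law} if all these types occur in it.

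By the result quoted above, $\Dcy_A$ is smooth for $d\le3$. Our first theorem says that Murphy's law holds in the very next dimension.

\begin{theorem}[see \S\ref{sec:four}]\label{thm:A}
For every $(X,x)$ there is a connected graded $4$-Calabi-Yau algebra $A$ such that $\Dcy_A$ and $\Dgr_A$ have the singularity type of $(X,x)$.
\end{theorem}

These algebras are preprojective algebras of bimodules over $k[x,y]$. A graded bimodule which is finite and free on both sides defines a sheaf on a curve in $\PP^3$. We arrange for this curve to be a configuration of lines whose incidences persist in every graded deformation of the algebra.

The algebras in Theorem \ref{thm:A} have exponential growth. In noncommutative projective geometry one mainly wants to classify the Artin-Schelter regular algebras \cite{AS}, which have polynomial growth. This has been done in dimension three \cite{ATV,St}. In dimension four, Pym \cite{Pym} determined the graded Calabi-Yau deformations of the polynomial ring, and further families in the Koszul case are studied in \cite{BI,Cl}. Our second theorem shows that in dimension five a classification of families would have to account for every singularity.

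\begin{theorem}[see \S\ref{sec:five}]\label{thm:B}
For every $(X,x)$ there is a noetherian Artin-Schelter regular domain $A$, which is Calabi-Yau of global and Gelfand-Kirillov dimension five, such that $\Dcy_A$ and $\Dgr_A$ have the singularity type of $(X,x)$.
\end{theorem}

Here $A$ is the ring of differential operators generated by $k[x,y,w]$ and the vector fields which annihilate the equation of a free line arrangement. It always has a presentation with five generators and ten relations. The main point is that no graded deformation can make $k[x,y,w]$ noncommutative or destroy the arrangement.

The obstructions we find do not disappear when the grading is forgotten.

\begin{corollary}[see \S\ref{sec:obs}]\label{cor:C}
Let $A$ be as in either theorem and let $H$ be the hull of $\Dcy_A$. Given a small extension $\Lambda\to\bar\Lambda$ and a map $H\to\bar\Lambda$, the corresponding object of $\Def_{A,\eta}(\bar\Lambda)$ lifts to $\Def_{A,\eta}(\Lambda)$ if and only if the map lifts to $\Lambda$.
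\end{corollary}

\begin{remark}
As in \cite{Va}, the source of the singularities is Mn\"ev-Sturmfels universality, which we use in the form proved by Lee and Vakil \cite{LV}. The algebras themselves are of known kinds. Those of \S\ref{sec:four} follow the pattern of deformed preprojective algebras \cite{CBH}, noncommutative symmetric algebras \cite{VdB} and deformed Calabi-Yau completions \cite{Ke}. Those of \S\ref{sec:five} are close to the rings of logarithmic differential operators of \cite{CM}. The Hochschild cohomology of such rings is studied in \cite{KS,KL}, in the latter paper through the Koszul complex that we use in Lemma \ref{lem:koszul}. Deformations of a free divisor together with its logarithmic vector fields are studied in \cite{To}. Our contribution is the determination of all graded deformations of suitably chosen algebras of these kinds, which gives universality in a fixed dimension.
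\end{remark}

\begin{remark}
The dimension in Theorem \ref{thm:A} is the least possible for $\Dcy_A$. We do not know whether Theorem \ref{thm:B} holds in dimension four. Our algebras are not generated in degree one, and we do not describe the whole ungraded functor $\Def_{A,\eta}$.
\end{remark}

\section{Notation and conventions}
The letter $\Lambda$ denotes a commutative finite dimensional local $k$-algebra with maximal ideal $\m$, placed in degree zero. A \emph{small extension} is a quotient map $\Lambda\to\bar\Lambda=\Lambda/(\epsilon)$ with $\epsilon\neq0$ and $\m\epsilon=0$. We write $X_\Lambda=X\otimes_k\Lambda$. A \emph{deformation} of a graded algebra or module $X$ is a graded $\Lambda$-flat algebra or module $X'$ together with an isomorphism $X'/\m X'\cong X$. Enveloping algebras, vector fields, forms and Hochschild homology of $\Lambda$-algebras are taken relative to $\Lambda$. Shifts are given by $X(a)_i=X_{a+i}$. Two elementary lemmas on flatness are collected in Appendix~\ref{app}.

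\section{Preliminaries on graded Calabi-Yau algebras}\label{sec:cy}
We call a connected graded algebra $A$ \emph{regular of dimension $d$ and index $\ell$} if $k$ has a resolution of length $d$ by finitely generated graded free modules and $\RHom_A(k,A)\cong k(\ell)[-d]$. An Artin-Schelter regular algebra is a regular algebra of finite Gelfand-Kirillov dimension.

\begin{lemma}\label{lem:regular}
\begin{enumerate}
\item Let $F_0\subset F_1\subset\cdots$ be an exhaustive algebra filtration of $A$ by graded subspaces. If $\gr A$ is regular, then so is $A$, with the same dimension and index.
\item If $A$ is regular and $\HH_d(A)_\ell\neq0$, then $A$ is $d$-Calabi-Yau, and $\HH_d(A)_\ell$ is spanned by a volume class $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Lift a free resolution of $k$ from $\gr A$ to $A$. Its dual has a filtration which is finite in each degree, and the associated graded complex has cohomology $k(\ell)[-d]$.

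(2) By \cite[Lemma 1.2]{RRZ}, $A$ is a perfect bimodule and $\RHom_{A^e}(A,A^e)\cong A_\nu(\ell)[-d]$ for a graded automorphism $\nu$. So $\HH_d(A)_\ell$ is the space of degree zero bimodule maps $A_\nu\to A$. Such a map is a scalar, and it is an isomorphism if it is nonzero.
\end{proof}

Let $A$ be as in Lemma \ref{lem:regular}(2). We write $\Dgr_A(\Lambda)$ for the set of isomorphism classes of deformations $A'$ of $A$. The subset $\Dcy_A(\Lambda)$ consists of those for which $\eta$ lifts to $\HH_d(A')_\ell$. Such a lift makes $A'$ Calabi-Yau over $\Lambda$ and comes from a unique negative cyclic class \cite[proof of Lemma 6.1, Prop.\ 5.7]{dTVdB}.

The minimal bimodule resolution of $A$ ends in $A^e(-\ell)$, and it lifts to $A'$. Hence $\HH_d(A')_\ell$ is the kernel of a map $\Lambda\to\Lambda^r$ compatible with base change, and $\eta$ lifts exactly when this map vanishes. So $\Dcy_A$ is a closed subfunctor of $\Dgr_A$. The lifts of $\eta$ form a torsor under $1+\m$, so including one in the data, as is done in \cite{dTVdB}, does not change the singularity type. The tangent space $\HH^2(A)_0$ of $\Dgr_A$ is finite dimensional, and both functors have hulls by Schlessinger's criterion \cite{Sch}.

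A \emph{framing} of $A'$ is a basis of $A'_1$ lifting a fixed basis of $A_1$. Forgetting the framing is a smooth morphism. Smooth morphisms preserve singularity types, so we may work with framed deformations.

\section{Preliminaries on configurations of lines}
Let $\cB$ be a finite set of lines in $\PP^2$. A \emph{singular point} of $\cB$ is a point lying on at least two of the lines, and its \emph{multiplicity} is the number of lines through it. Let $\Inc_\cB(\Lambda)$ be the set of liftings of the lines to $\PP^2_\Lambda$ such that, for each singular point, the liftings of the lines through it have a common $\Lambda$-point. That point is then unique.

\begin{theorem}[Mn\"ev-Sturmfels, Lee-Vakil]\label{thm:mnev}
For every $(X,x)$ there is a $\cB$ such that $\Inc_\cB$ has the singularity type of $(X,x)$. We may assume that $\cB$ contains five lines of which no three are concurrent.
\end{theorem}
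\begin{proof}
The main theorem of \cite{LV}, in the form of \cite[\S2.1]{LV}, gives a smooth morphism from an incidence scheme onto a neighbourhood of any given point of a scheme of finite type over $\mathbb{Z}$. An incidence scheme parametrizes distinct marked points and distinct marked lines with prescribed incidences and non-incidences, where all intersection points are marked and four of the points form the standard frame. Choose a $k$-point over $x$. Letting the frame move, forgetting the marked points lying on at most one line, and adding general lines only changes the formal neighbourhood of this point by smooth factors.
\end{proof}

We fix such a $\cB$ for the rest of the paper and derive two configurations from it. For a finite set $\cC$ of lines in $\PP^3$, let $\Inc_\cC(\Lambda)$ be the set of liftings in which every pair of lines that meet lifts to a pair with a common $\Lambda$-point.

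\begin{lemma}\label{lem:space}
There is a set $\cC=I\sqcup J$ of lines in $\PP^3$ with connected union, such that the lines in $I$ are pairwise disjoint, the lines in $J$ are pairwise disjoint, $|I|\ge2$, and $\Inc_\cC$ has the same singularity type as $\Inc_\cB$.
\end{lemma}
\begin{proof}
Choose general affine coordinates $(s,t)$ on $\PP^2$. Then the singular points are finite, no two of them share a coordinate, and each line has the form $t=as+b$ with $a\neq0$. Regard $s$ and $t$ as coordinates on the skew lines $\PP(U_1)$ and $\PP(U_2)$ in $\PP^3=\PP(U_1\oplus U_2)$. Each map $s\mapsto as+b$ comes from an isomorphism $U_1\to U_2$, unique up to a scalar, whose graph is a line in $\PP^3$. For general scalars these graphs are pairwise disjoint.

Let $I$ consist of $\PP(U_1)$, $\PP(U_2)$ and the graphs. Let $J$ consist of the lines $\tau_{(s,t)}$ joining $s\in\PP(U_1)$ to $t\in\PP(U_2)$, where $(s,t)$ is a singular point or $(\infty,\infty)$. Every graph meets $\tau_{(\infty,\infty)}$, so the union is connected. A graph meets another $\tau_{(s,t)}$ if and only if $t=as+b$, and this remains true over $\Lambda$.

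The triples consisting of two skew lines and a transversal form a homogeneous space for $\GL_4$. So up to a smooth factor we may keep $\PP(U_1)$, $\PP(U_2)$ and $\tau_{(\infty,\infty)}$ fixed. What remains is an element of $\Inc_\cB(\Lambda)$ and one free scalar for each graph.
\end{proof}

For the second configuration, choose a general point $P_0\in\PP^2$. Let $\cA$ consist of $\cB$ and the lines joining $P_0$ to the singular points of $\cB$.

\begin{lemma}\label{lem:cone}
The functor $\Inc_\cA$ has the same singularity type as $\Inc_\cB$. The points of multiplicity at least three of $\cA$ do not lie on a cubic.
\end{lemma}
\begin{proof}
An element of $\Inc_\cA(\Lambda)$ is an element of $\Inc_\cB(\Lambda)$ together with a lifting of $P_0$. The ten intersection points of the five lines in Theorem \ref{thm:mnev} have multiplicity at least three in $\cA$. A cubic through them would contain all five lines.
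\end{proof}

\section{Dimension four}\label{sec:four}
\subsection{A bimodule attached to $\cC$}
Put $R=k[x,y]$, so that $\operatorname{Proj}R^e=\PP^3$. In this section unadorned tensor products are over $R$ or $R_\Lambda$, and $X^R$ denotes the central elements of a bimodule $X$. For $g\in\GL(R_1)$ let $R_g$ be $R$ with the right action twisted by $g$. It is the homogeneous coordinate ring of a line $\Gamma_g\subset\PP^3$, and a general line is of this form. Two such lines $\Gamma_g,\Gamma_h$ meet if and only if $\det(g-h)=0$.

Number the lines of $\cC$ from $1$ to $n$, starting with those in $I$. After moving $\cC$ by a general element of $\GL_4$ they have the form $\Gamma_{g_i}$, and the following conditions hold.
\begin{enumerate}
\item[(G1)] Each $\Gamma_{g_i}$ is disjoint from $\Gamma_1$ and from every $\Gamma_{g_j^{-1}}$.
\item[(G2)] No nonzero $\pi\in R_2$ satisfies $g_i(\pi)=\det(g_i)\pi$ for both $i=1,2$.
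\end{enumerate}
Indeed, these are finitely many open conditions, each involving at most two lines, and $\GL_4$ is transitive on equal pairs, on meeting pairs and on skew pairs. So it suffices to give examples. For (G1) take $g_i=\operatorname{diag}(2,3)$, and take $g_j$ to be $\operatorname{diag}(2,3)$, $\operatorname{diag}(2,5)$ or $\operatorname{diag}(5,7)$. For (G2) note that if $g$ has distinct eigenvalues, then the solutions of $g(\pi)=\det(g)\pi$ are the multiples of the product of its two eigenvectors.

\begin{lemma}\label{lem:ext}
Let $O_1,O_2$ be the coordinate rings of liftings to $\PP^3_\Lambda$ of two distinct lines. Then $\Hom_{R^e_\Lambda}(O_2,O_1)=0$. If the lines are disjoint, then $\Ext^1_{R^e_\Lambda}(O_2,O_1)=0$. If they meet, then there is an element $\tau\in\m$, which vanishes exactly when the liftings have a common $\Lambda$-point, such that
\[
\Ext^1_{R^e_\Lambda}(O_2,O_1)\cong\operatorname{ann}_\Lambda(\tau)[t](1),
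\]
compatibly with the reduction maps.
\end{lemma}
\begin{proof}
In the disjoint case the equations of $O_2$ form a regular sequence on $O_1$. In the other case choose linear coordinates $a,b,c,t$ over $\Lambda$ in which the two ideals are $(a,b)$ and $(a-\tau t,c)$. Then $\RHom(O_2,O_1)$ is the Koszul complex of $(-\tau t,c)$ on $\Lambda[c,t]$. This reduces to $\Lambda[t](1)\xrightarrow{\tau t}\Lambda[t](2)$ in cohomological degrees $1$ and $2$.
\end{proof}

Fix an integer $K>4n+2$ and put $L_i=R_{g_i}(-2K-2i)$. If $i\in I$ and $j\in J$ meet, then $\Ext^1_{R^e}(L_j,L_i)_0$ is one dimensional. Choose an extension
\begin{equation}\label{eq:M}
0\longrightarrow\bigoplus_{i\in I}L_i\longrightarrow M\longrightarrow\bigoplus_{j\in J}L_j\longrightarrow0
\end{equation}
whose component in each of these spaces is nonzero. The bimodule $M$ is free of rank $n$ on each side. A degree zero endomorphism of $M$ is determined by the scalars it induces on the $L_i$, and these agree whenever two lines meet. Since $\cC$ is connected,
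\begin{equation}\label{eq:simple}
\End_{R^e}(M)_0=k.
\end{equation}

Let $M^\vee$ be the right dual of $M$, shifted by $(-5K)$. It is filtered by the bimodules $R_{g_i^{-1}}(-3K+2i)$. The left and right duals of $M$ are isomorphic as graded bimodules: by Grothendieck duality, both are $\Ext^2_{R^e}(M,R^e)(-2)$ with the two actions interchanged. Let $c\in(M\otimes M^\vee)^R_{5K}$ be the element corresponding to the identity of $M$.

The Koszul resolution gives $\HH_2(R,X)=X^R(-2)$. So for bimodules $X,Y$ which are free on both sides, the cyclic symmetry of Hochschild homology gives isomorphisms
\[
\rho:(X\otimes Y)^R\longrightarrow(Y\otimes X)^R,\qquad\rho^2=1.
\]
The algebra in Theorem \ref{thm:A} is
\[
A=T_R(M\oplus M^\vee)\big/\bigl(c-\rho(c)+x^{5K}\bigr).
\]

\subsection{The Calabi-Yau property}
We need the same construction in families. Let $M'$ be a deformation of $M$ as an $R_\Lambda$-bimodule, let $q\in1+\m$ and let $h\in(R_\Lambda)_{5K}$. Define $M'^\vee$ and $c'$ as above, and put
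\[
V=M'\oplus M'^\vee,\qquad\omega=c'-q\rho(c')+h,\qquad A(M',q,h)=T_{R_\Lambda}(V)/(\omega).
\]

\begin{lemma}\label{lem:res}
The algebra $B=A(M',q,h)$ is free over $R_\Lambda$ on each side and contains $R_\Lambda\oplus V$. There is an exact sequence of bimodules
\begin{equation}\label{eq:res}
0\to (B\otimes B)(-5K)\xrightarrow{\ \delta\ }B\otimes V\otimes B\to B\otimes B\to B\to0.
\end{equation}
If $\omega-h=\sum u_i\otimes v_i$, then $\delta(1\otimes1)=\sum u_i\otimes v_i\otimes1+\sum1\otimes u_i\otimes v_i$.
\end{lemma}
\begin{proof}
Assume first that $\Lambda=k$. Up to shift, $M\otimes M^\vee$ is the ring of right linear endomorphisms of $M$, and it is free on each side. We claim that $c$ is part of a basis on each side. Left multiplication by $x$ and $y$ gives commuting nilpotent operators on the nonzero finite dimensional space $M\otimes k$. Their images do not span, and their kernels have a nonzero intersection. So the identity is neither of the form $x\phi+y\psi$ nor of the form $\phi x+\psi y$. This proves the claim. Thus $R\to M\otimes M^\vee$, $1\mapsto c$, is injective, and its cokernel is free on each side.

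Consider the DG-algebra $G=T_R(V\oplus Rt)$, where $t$ commutes with $R$, has cohomological degree $-1$, and satisfies $dt=\omega$. It is a direct sum indexed by words in $M$, $M^\vee$ and $t$. In such a word replace each $t$ by $MM^\vee$, and count the pairs consisting of an $M$ and an $M^\vee$ somewhere to its right. The term $c$ of $dt$ preserves this number and the other two terms lower it.

The associated graded complex is therefore a direct sum over words in $M$ and $M^\vee$. The summand for a word is the tensor product in which each subword $MM^\vee$ is replaced by the complex $Rt\to M\otimes M^\vee$. These subwords cannot overlap. By the claim, each summand has cohomology only in degree zero, and this cohomology is free on each side. Hence $G\to B$ is a quasi-isomorphism, $B$ is free on each side, and $B$ contains $R\oplus V$. By Lemma \ref{lem:flat} the same holds over any $\Lambda$.

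The kernel of the multiplication $G\otimes G\to G$ is $G\otimes(V\oplus R_\Lambda t)\otimes G$, with the differential obtained by applying the universal derivation to $\omega$. By flatness over $R_\Lambda$ we may replace $G$ by $B$ throughout. This gives \eqref{eq:res}.
\end{proof}

\begin{proposition}\label{prop:cy4}
The algebra $A$ is $4$-Calabi-Yau. If $h$ lifts $x^{5K}$, then $A(M',q,h)$ is a deformation of $A$, and it belongs to $\Dcy_A(\Lambda)$ if and only if $q=1$.
\end{proposition}
\begin{proof}
Let $B=A(M,1,0)$, which maps onto $R$. From \eqref{eq:res} we obtain a resolution
\[
0\to B(-5K)\to B\otimes V\to B\to R\to0
\]
of $(B,R)$-bimodules, and also its mirror image. Contraction with the second factor of $c-\rho(c)$ maps the left dual of $V$, shifted by $(-5K)$, to $V$. The part of this map given by $c$ is the biduality isomorphism. The part given by $\rho(c)$ is a nonzero degree zero map between two bimodules isomorphic to $M^\vee$, so it is invertible by \eqref{eq:simple}.

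Under this identification, $\Hom_B(-,B)$ turns the resolution into its mirror image. Thus $\RHom_B(R,B)=R(5K)[-2]$ and
\[
\RHom_B(k,B)=\RHom_R(k,\RHom_B(R,B))=k(5K+2)[-4].
\]
Resolving $k$ by copies of $R$ shows that it has a finite free resolution of length four over $B$. So $B$ is regular. By \eqref{eq:res}, $A$ and $B$ have the same Hilbert series. Hence $B=\gr A$ for the filtration by tensor length, and $A$ is regular of dimension four and index $\ell=5K+2$.

Now let $A'=A(M',q,h)$. Since $\HH_i(R_\Lambda,-)=0$ for $i>2$, the sequence \eqref{eq:res} gives
\[
\HH_4(A')=\ker\bigl(\HH_2(R_\Lambda,A')(-5K)\xrightarrow{\ \delta\ }\HH_2(R_\Lambda,V\otimes A')\bigr).
\]
In degree $\ell$ the source is $\Lambda$, generated by the central element $1$. Each of the two sums in $\delta(1\otimes1)$ is $R$-central, so each defines a bimodule map. One of these maps sends our generator to $\omega-h\in(V\otimes A')^R$. The other sends it to $\omega-h\in(A'\otimes V)^R$, and the two targets are identified by $\rho$. So the image of the generator is
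\[
(1+\rho)(c'-q\rho(c'))=(1-q)(c'+\rho(c'))\in V\otimes V\subset V\otimes A'.
\]
Since $c'$ is nonzero modulo $\m$, we get $\HH_4(A')_\ell=\operatorname{ann}_\Lambda(1-q)$. For $\Lambda=k$ this shows that $A$ is Calabi-Yau, by Lemma \ref{lem:regular}(2). In general it shows that $\eta$ lifts if and only if $q=1$.
\end{proof}

\subsection{The deformations of $A$}
\begin{proposition}\label{prop:all4}
Every framed deformation $A'$ of $A$ has the form $A(M',q,h)$. Here $M'$ is an extension as in \eqref{eq:M} of shifted coordinate rings $L'_i$ of lines in $\PP^3_\Lambda$. These lines depend functorially on $A'$ and define an element of $\Inc_\cC(\Lambda)$.
\end{proposition}
\begin{proof}
We first record the degrees involved. The bimodule $M$ is presented in degrees at most $2K+2n+1$. The bimodule $M^\vee$ begins in the higher degree $3K-2n$ and is presented in degrees less than $3K$. Words of length two begin in degrees greater than $4K$. The word $M^\vee M^\vee$ and all longer words begin in degrees greater than $5K+1$.

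\emph{Step 1: the lines.} The two elements of the framing satisfy a quadratic relation lifting $xy-yx$. Let $R'$ be the $\Lambda$-algebra defined by this relation. The map $R'\to A'$ is injective modulo $\m$. By Lemma \ref{lem:flat} it is injective, and $R'$ and $A'/R'$ are flat.

Apply Lemma \ref{lem:peel} to $M\subset A/R$. It gives a canonical $R'$-subbimodule $M'\subset A'/R'$ deforming $M$, with flat quotient. Now apply the same lemma to $L_1\subset M$, then to $L_2\subset M/L_1$, and so on. This is possible because $L_i$ has linear relations and $L_{i+1}$ begins two degrees after $L_i$. We obtain a canonical filtration of $M'$ whose quotients $L'_i$ deform the $L_i$. Each $L'_i$ is free of rank one on both sides. So it is a shift of $R'_{g'_i}$ for a graded automorphism $g'_i$ of $R'$ lifting $g_i$.

\emph{Step 2: $R'$ is commutative.} By induction along small extensions we may assume that the relation of $R'$ is $[x,y]=\epsilon\pi$ with $\pi\in R_2$. Applying $g'_i$ gives $\det(g_i)\pi=g_i(\pi)$. By (G2) we have $\pi=0$. Hence $R'=R_\Lambda$, and the $L'_i$ are shifted coordinate rings of lines.

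\emph{Step 3: the incidences.} By Lemma \ref{lem:ext} there are no extensions among the $L'_i$ with $i\in I$, and none among the $L'_j$ with $j\in J$. So $M'$ is an extension of $\bigoplus_JL'_j$ by $\bigoplus_IL'_i$ whose class lifts that of \eqref{eq:M}. If $i$ and $j$ meet, then the corresponding component lies in $\operatorname{ann}_\Lambda(\tau)$ and is nonzero modulo $\m$. Therefore $\tau=0$.

\emph{Step 4: the generators.} By (G1) and Lemma \ref{lem:ext}, both $\Hom_{R^e}$ and $\Ext^1_{R^e}$ vanish on the pairs $(M,R)$ and $(M^\vee,R\oplus M)$. By induction on the length of $\Lambda$ they also vanish on deformations of these pairs. So $M'$ lifts uniquely to a subbimodule of $A'$.

Lemma \ref{lem:peel} now gives a deformation $M''\subset A'/(R_\Lambda\oplus M')$ of $M^\vee$, which lifts uniquely to $A'$ for the same reason. We obtain a surjection $T_{R_\Lambda}(M'\oplus M'')\to A'$ of flat algebras which reduces to the defining presentation of $A$. Its kernel is therefore generated by an element $\omega$ of degree $5K$ lifting $c-\rho(c)+x^{5K}$.

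\emph{Step 5: the relation.} In degree $5K+1$ the kernel is spanned by $x\omega$ and $y\omega$, since this is true modulo $\m$. So $\omega s=\sigma(s)\omega$ for $s\in(R_\Lambda)_1$ and some linear map $\sigma$. This identity holds for the component of $\omega$ in each word separately. The component $h\in R_\Lambda$ lifts $x^{5K}$, so it is not a zero divisor. Hence $\sigma=1$, and all components of $\omega$ are central.

By (G1), the bimodules $M$, $M^\vee$ and $M\otimes M$ are filtered by shifts of bimodules $R_g$ with $g\neq1$. So neither they nor their deformations have nonzero central elements. It follows that $\omega=c_1+c_2+h$ with $c_1\in(M'\otimes M'')^R$ and $c_2\in(M''\otimes M')^R$.

Contraction with $c_1$ is a bimodule map $M'^\vee\to M''$ which is the identity modulo $\m$. We use it to identify $M''$ with $M'^\vee$, and then $c_1=c'$. Finally, $\rho(c_2)$ lies in $\End_{R^e_\Lambda}(M')_0$. This module contains $\Lambda$, and by \eqref{eq:simple} its length is at most that of $\Lambda$. So it equals $\Lambda$, and $c_2=-q\rho(c')$ with $q\in1+\m$.
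\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition \ref{prop:all4} gives morphisms from the framed versions of $\Dgr_A$ and $\Dcy_A$ to $\Inc_\cC$. By Theorem \ref{thm:mnev} and Lemma \ref{lem:space} it suffices to show that they are smooth.

Suppose we are given a deformation $A(\bar M,\bar q,\bar h)$ over a quotient $\bar\Lambda$ of $\Lambda$, and a lifting of its lines to $\Inc_\cC(\Lambda)$. For every pair of meeting lines we have $\tau=0$ in Lemma \ref{lem:ext}. So the extension class of $\bar M$ lifts, and defines a bimodule $M'$. Lift $\bar q$ and $\bar h$, taking $q=1$ if $\bar q=1$. By Proposition \ref{prop:cy4}, $A(M',q,h)$ is a lifting with the prescribed lines, and it is Calabi-Yau if the given deformation is.
\end{proof}

\section{The noetherian case}\label{sec:five}
\subsection{Logarithmic vector fields}
Put $S=k[x,y,w]$. We also write $x_1,x_2,x_3$ for the variables. Let $T=\operatorname{Der}(S)$, let $E$ be the Euler field and let $\vol=dx\wedge dy\wedge dw$. Let $f=\ell_1\cdots\ell_N$ be the equation of the arrangement $\cA$ of Lemma \ref{lem:cone}. For a form $F\in S_\Lambda$ lifting $f$, put
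\[
D(F)=\{\theta\in T_\Lambda\mid\theta(F)\in(F)\}.
\]
Suppose that $\cB$ has $n$ lines and $m$ singular points. Then $N=n+m$, $n\ge5$ and $m\ge10$. The arrangement $\cA$ is supersolvable, so $D(f)$ is free \cite{JT}. We need this in families.

\begin{lemma}\label{lem:free}
Let $(\ell'_i)\in\Inc_\cA(\Lambda)$ and let $F=\prod\ell'_i$. Then $D(F)$ has a basis $E,\theta_1,\theta_2$, where $\theta_1$ and $\theta_2$ are tangent to each line and have degrees $e_1=n-1$ and $e_2=m-2$ as derivations. Any three elements of $D(F)$ lifting a basis of $D(f)$ form a basis.
\end{lemma}
\begin{proof}
Choose coordinates over $\Lambda$ in which the lifting of $P_0$ is $(0:0:1)$. Then $F=ag$, where $a=\prod_{j=1}^ma_j$ and $g=\prod_{i=1}^n(w-b_i)$ for linear forms $a_j,b_i$ in $x$ and $y$. Put $\theta_1=g\partial_w$. The field $\theta_0=a_y\partial_x-a_x\partial_y$ satisfies $\theta_0(a_j)=h_ja_j$ for certain forms $h_j$.

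Let $C\subset\PP^2_\Lambda$ be the curve $g=0$. We claim that the sections $\theta_0(b_i)$ on its components $w=b_i$ come from a section of $\cO_C(m-1)$. By Lemma \ref{lem:flat}, $\cO_C$ embeds in the product of the structure sheaves of the components. So the claim may be checked locally, and only the singular points matter.

Suppose that $w-b_i$ and $a_j$ vanish at such a point. Because incidences are preserved, every other component through it has $b_l=b_i+\gamma_la_j$ with $\gamma_l\in\Lambda$. The form $\theta_0(b_i)+h_j(w-b_i)$ restricts to $\theta_0(b_l)$ on each of them. This proves the claim.

The section comes from a form $r$ of degree $m-1$, since line bundles on $\PP^2_\Lambda$ have no $H^1$. Then $\theta_2=\theta_0+r\partial_w$ is tangent to all the lines. We have $\vol(E,\theta_1,\theta_2)=\pm mF$. By Saito's criterion \cite{Sa}, the three fields reduce to a basis of $D(f)$. Any three elements of $D(F)$ with this property give a complex $S_\Lambda^3\to T_\Lambda\to S_\Lambda/(F)$ of flat modules which is left exact modulo $\m$. By Lemma \ref{lem:flat} it is left exact.
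\end{proof}

The converse also holds.

\begin{lemma}\label{lem:equi}
Let $F\in S_\Lambda$ be a form lifting $f$ such that $D(F)\to D(f)$ is onto. Then $F=\prod\ell'_i$ for a unique element $(\ell'_i)$ of $\Inc_\cA(\Lambda)$.
\end{lemma}
\begin{proof}
Let $P$ be a singular point of multiplicity $\mu$. Choose coordinates with $P=(0:0:1)$. Let $(\cO,\p)$ be the local ring of $P$ in the chart $w=1$, and let $u$ be the product of the $\ell_i$ not vanishing at $P$. The field $u(x\partial_x+y\partial_y)$ lies in $D(f)$. Lifting it homogeneously and dividing by $u$, we obtain a derivation $\theta$ of $\cO_\Lambda$ which lifts $x\partial_x+y\partial_y$ and satisfies $\theta F=\kappa F$. The residue of $\kappa$ in $k$ is $\mu$.

The ideal $\p'=(\theta x,\theta y)$ defines a $\Lambda$-point lifting $P$, and it is stable under $\theta$. On $\p'^j/\p'^{j+1}$ the operator $\theta-\kappa$ is congruent to $j-\mu$ modulo $\m$. So it is invertible for $j<\mu$, and we conclude that
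\begin{equation}\label{eq:mult}
F\in\p'^\mu.
\end{equation}

We show by induction along small extensions that $F$ is a product of linear forms passing through these $\Lambda$-points. Thus we may assume that $F=\prod\tilde\ell_i+\epsilon G$ with $G\in S_N$, and that for each singular point $P$ on $\ell_i$ we have $\tilde\ell_i\equiv\epsilon\gamma_i \pmod{\p'}$, with $\gamma_i\in k$ depending on $P$. Since $\p'^\mu\cap\epsilon\cO=\epsilon\p^\mu$, the condition \eqref{eq:mult} gives
\begin{equation}\label{eq:G}
G+\sum_{\ell_i(P)=0}\gamma_i\,f/\ell_i\in\p^\mu.
\end{equation}
In particular $G$ vanishes to order at least $\mu-1$ at $P$.

On the line $\ell_i=0$, the form $f/\ell_i$ vanishes only at the singular points, and there to order exactly $\mu-1$. So $G\equiv v_if/\ell_i\pmod{\ell_i}$ for a linear form $v_i$. Then $G-\sum v_if/\ell_i$ is a scalar multiple of $f$, which we absorb into $v_1$. After replacing $\tilde\ell_i$ by $\tilde\ell_i+\epsilon v_i$ we have $G=0$. Restricting \eqref{eq:G} to $\ell_i=0$ now gives $\gamma_i=0$, as required.

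Uniqueness follows by the same induction, because $\sum v_if/\ell_i=0$ implies $v_i\in(\ell_i)$.
\end{proof}

Put $L=\{\xi\in T\mid\xi(f)=0\}$. Then $D(f)=SE\oplus L$, so $L$ has a basis $\xi_1,\xi_2$ of degrees $e_1,e_2\ge4$. We normalize it so that $\vol(\xi_1,\xi_2,E)=f$. Write $L\wedge T$ for the image of $L\otimes_ST$ in $\bigwedge^2T$, and $\mathcal{L}$ for the Lie derivative. The next lemma will prevent $S$ from becoming noncommutative.

\begin{lemma}\label{lem:rigid}
Let $\pi\in\bigwedge^2T$ have quadratic coefficients. If $\mathcal{L}_{\xi_j}\pi\in L\wedge T$ for $j=1,2$, then $\pi=0$.
\end{lemma}
\begin{proof}
Let $P$ be a point of multiplicity $\mu\ge3$, and choose coordinates with $P=(0:0:1)$. Write $f=h(x,y)u$ with $u(0,0,1)=1$. We work in the flat $S$-algebra $\hat S=k[w^{\pm1/\mu}][[x,y]]$, and put $\p=(x,y)\hat S$.

Take $x'=xu^{1/\mu}$, $y'=yu^{1/\mu}$ and $w$ as new coordinates, and let $\partial'_w$ denote the partial derivative with respect to $w$ in this system. Then $f=h(x',y')$. The two partial derivatives of $h$ form a regular sequence. So $\hat S\otimes L$ is generated by $\partial'_w$ and the Hamiltonian field of $h(x',y')$. Consequently every element of $\hat S\otimes(L\wedge T)$ takes a value in $\p^{\mu-1}\subset\p^2$ on the pair $(x',y')$.

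Since $\mathcal{L}_{a\xi}\pi-a\mathcal{L}_\xi\pi$ is divisible by $\xi$, the hypothesis extends to all $\xi\in\hat S\otimes L$. Taking $\xi=\partial'_w$ gives $\partial'_w(\pi(x',y'))\in\p^2$. On the other hand, $x'$ and $y'$ are homogeneous of degree $N/\mu$, and $\pi$ has degree zero. So
\[
\pi(x',y')\equiv\gamma_0w^{2N/\mu}+(\gamma_1x'+\gamma_2y')w^{N/\mu}\pmod{\p^2}
\]
with $\gamma_i\in k$. Differentiating shows that all $\gamma_i$ vanish, that is,
\begin{equation}\label{eq:p2}
\pi(x',y')\in\p^2.
\end{equation}

In particular $\pi(x,y)$ vanishes at $P$, and hence so does the cubic $\vol(E\wedge\pi)$. By Lemma \ref{lem:cone} this cubic is zero. Exactness of the Koszul complex then gives $\pi=E\wedge Y$ for a linear vector field $Y$. Now \eqref{eq:p2} reads $x'Y(y')-y'Y(x')\in\p^2$. So $Y(\p)\subset\p$, and $P$ is an eigenvector of $Y$. The points $P$ do not lie on a cubic, so four of them are in general position. Therefore $Y$ is a multiple of $E$, and $\pi=0$.
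\end{proof}

\subsection{The Calabi-Yau property}
Let $\xi'_1,\xi'_2\in T_\Lambda$ be homogeneous liftings of $\xi_1,\xi_2$ such that
\begin{equation}\label{eq:inv}
[\xi'_1,\xi'_2]=c_1\xi'_1+c_2\xi'_2\qquad\text{with }c_1,c_2\in S_\Lambda.
\end{equation}
Let $c_0\in\m S_\Lambda$ have degree $e_1+e_2$. Define $U(\xi',c_0)$ by adjoining to $S_\Lambda$ generators $z_1,z_2$ of degrees $e_1,e_2$, with the relations
\[
[z_j,s]=\xi'_j(s)\quad(s\in S_\Lambda),\qquad[z_1,z_2]=c_0+c_1z_1+c_2z_2.
\]
The monomials $z_1^az_2^b$ form an $S_\Lambda$-basis by the diamond lemma \cite{Be}, where words are ordered first by the number of $z$'s. Indeed the overlaps $z_jx_lx_i$ resolve because $\xi'_j$ is a derivation, and the overlaps $z_2z_1x_i$ resolve by \eqref{eq:inv}. We call the degree in $z_1,z_2$ the \emph{order}. The associated graded ring for the order is $S_\Lambda[z_1,z_2]$.

The algebra in Theorem \ref{thm:B} is $A=U(\xi,0)$, defined over $k$. It is a noetherian domain of Gelfand-Kirillov dimension five, because $\gr A$ is a polynomial ring. By Lemma \ref{lem:regular}(1) it is regular of dimension five and index $3+e_1+e_2=N$. Each $U(\xi',c_0)$ is a deformation of $A$.

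\begin{proposition}\label{prop:cy5}
For $\xi'$ as above, put $\beta=\vol(\xi'_1,\xi'_2,-)$ and $F=\beta(E)$.
\begin{enumerate}
\item We have $F=\prod\ell'_i$ for a unique $(\ell'_i)\in\Inc_\cA(\Lambda)$, and $E,\xi'_1,\xi'_2$ is a basis of $D(F)$.
\item We have $\beta/F=\sum\lambda_i\,d\ell'_i/\ell'_i$, with $\lambda_i\in\frac1N+\m$ and $\sum\lambda_i=1$.
\item The algebra $A$ is $5$-Calabi-Yau. The deformation $U(\xi',c_0)$ belongs to $\Dcy_A(\Lambda)$ if and only if all $\lambda_i$ equal $1/N$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The $S_\Lambda$-span of $E,\xi'_1,\xi'_2$ is closed under brackets. Differentiating $F=\vol(\xi'_1,\xi'_2,E)$ along one of its elements therefore gives a multiple of $F$. So the span lies in $D(F)$, and Lemmas \ref{lem:equi} and \ref{lem:free} apply.

(2) The form $\alpha=\beta/F$ is constant on $E,\xi'_1,\xi'_2$ and kills their brackets. So it is closed. Over $k$, a closed form of degree zero with simple poles along $f=0$ has constant residues. After subtracting a combination of the $d\ell_i/\ell_i$ it becomes a polynomial $1$-form of degree zero, and hence it vanishes. Induction along small extensions gives the formula over $\Lambda$. The conditions on the $\lambda_i$ hold because $\alpha(E)=1$ and $\alpha$ reduces to $df/(Nf)$.

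(3) Filter the Hochschild complex of $A'=U(\xi',c_0)$ by order. By \cite[\S3]{Br}, the first page of the spectral sequence consists of the differential forms on $S_\Lambda[z_1,z_2]$, and its differential is the Poisson homology differential $\delta$. The $5$-forms of degree $N$ are the $\Lambda$-multiples of $\Omega=\vol\wedge dz_1\wedge dz_2$, which has order two. There are no $6$-forms and no $4$-forms of order zero, so no later differential affects these classes. Hence $\HH_5(A')_N=\operatorname{ann}_\Lambda(\delta\Omega)$.

Now $\delta\Omega=0$ if and only if the Hamiltonian fields of the five coordinates have divergence zero. For the $x_i$ this is automatic. For $z_1$ and $z_2$ the divergences are $\divu\xi'_1+c_2$ and $\divu\xi'_2-c_1$. By Cartan's formula, $d\beta$ is, up to sign, the contraction of $\vol$ with
\[
(c_1-\divu\xi'_2)\,\xi'_1+(c_2+\divu\xi'_1)\,\xi'_2.
\]
So $\delta\Omega=0$ if and only if $d\beta=0$. Since $\beta$ is homogeneous of degree $N$, this is equivalent to $\beta=dF/N$, that is, to $\lambda_i=1/N$ for all $i$. The condition holds when $\Lambda=k$, so $A$ is Calabi-Yau by Lemma \ref{lem:regular}(2). The statement about deformations follows as well.
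\end{proof}

\subsection{The deformations of $A$}
Consider the beginning of the Koszul complex computing $\HH^\bullet(S,A)$:
\[
A\xrightarrow{\ \partial\ }A^3\xrightarrow{\ \partial\ }A^3,\qquad(\partial a)_i=[a,x_i],\qquad(\partial b)_{ij}=[b_i,x_j]-[b_j,x_i].
\]
We identify the subspace $S^3$ of the last term with $\bigwedge^2T$.

\begin{lemma}\label{lem:koszul}
\begin{enumerate}
\item If $a\in A$ and $[a,S]\subset S$, then $a$ has order at most one.
\item If $b\in A^3$ and $\partial b\in\bigwedge^2T$, then $\partial b\in L\wedge T$.
\item If $b\in A^3$ and $\partial b=0$, then $b\in\partial A+S^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G_r$ be the part of order $r$ in $S[z_1,z_2]$. On symbols, $\partial$ induces up to sign the $S$-linear maps
\[
G_{r+1}\longrightarrow G_r\otimes_ST\longrightarrow G_{r-1}\otimes_S\textstyle\bigwedge^2T
\]
given by $\sum_j\xi_j\wedge\partial/\partial z_j$. The first map is injective for $r\ge0$, which proves (1).

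We claim that the sequence is exact in the middle for $r\ge1$. On the open set where $df\neq0$ we can locally complete $\xi_1,\xi_2$ to a basis $\xi_1,\xi_2,\zeta$ of $T$. An element $p_1\xi_1+p_2\xi_2+p_3\zeta$ is a cocycle exactly when $p_1dz_1+p_2dz_2$ is closed in the $z$-variables and $p_3$ is independent of them. As $r\ge1$, the second condition means $p_3=0$. So a cocycle has a unique primitive on this open set. The complement has codimension two, so the primitive extends.

In (2) and (3) we can therefore subtract coboundaries until $b$ has order at most one. Then $\partial b$ equals its symbol, which lies in $L\wedge T$. If $\partial b=0$, we can apply the claim once more, with $r=1$.
\end{proof}

\begin{proposition}\label{prop:all5}
Every framed deformation $A'$ of $A$ has the form $U(\xi',c_0)$. The $S_\Lambda$-span of $\xi'_1,\xi'_2$ depends only on $A'$.
\end{proposition}
\begin{proof}
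Let $S'\subset A'$ be the subalgebra generated by the framing $x_1,x_2,x_3$. We prove by induction along small extensions that $S'$ is commutative, and that $z_1,z_2$ have homogeneous liftings with $[z_j,S']\subset S'$.

Assume that this holds modulo $\epsilon$. Since $A_2=S_2$, there is a bivector $\pi$ with quadratic coefficients such that $[s,s']=\epsilon\,\pi(s,s')$ for all $s,s'\in S'$. Here the arguments on the right are reduced modulo $\m$. Fix $j$, and let $z\in A'$ be a homogeneous lifting of the element chosen for $z_j$ modulo $\epsilon$. Then
\[
[z,x_i]=s_i+\epsilon b_i,
\]
where $s_i\in S'$ lifts $\xi_j(x_i)$ and $b_i\in A$. The Jacobi identity for $z,x_i,x_l$ becomes
\[
\xi_j(\pi(x_i,x_l))=\pi(\xi_jx_i,x_l)+\pi(x_i,\xi_jx_l)+[b_i,x_l]-[b_l,x_i].
\]
In other words $\mathcal{L}_{\xi_j}\pi=\partial b$. By Lemma \ref{lem:koszul}(2) this lies in $L\wedge T$. This holds for $j=1$ and $j=2$, so $\pi=0$ by Lemma \ref{lem:rigid}.

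Now $\partial b=0$. By Lemma \ref{lem:koszul}(3) we have $b-\partial a\in S^3$ for some $a\in A$, which we may take of degree $e_j$. Then $z-\epsilon a$ is a lifting of the required kind. This completes the induction.

By flatness, $S'=S_\Lambda$ and the monomials $z_1^az_2^b$ form an $S_\Lambda$-basis of $A'$. We claim that
\begin{equation}\label{eq:norm}
\{a\in A'\mid[a,S_\Lambda]\subset S_\Lambda\}=S_\Lambda\oplus S_\Lambda z_1\oplus S_\Lambda z_2.
\end{equation}
The right side is contained in the left. If they differed, the left side would contain a nonzero combination $a$ of monomials of order at least two. Choose $r$ maximal with $a\in\m^rA'$. The class of $a$ in $(\m^r/\m^{r+1})\otimes_kA$ would contradict Lemma \ref{lem:koszul}(1).

The left side of \eqref{eq:norm} is closed under commutators. So $[z_1,z_2]=c_0+c_1z_1+c_2z_2$, and the derivations $\xi'_j=[z_j,-]$ satisfy \eqref{eq:inv}. Comparing bases gives $A'=U(\xi',c_0)$. The last assertion follows from \eqref{eq:norm}.
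\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:all5}, a framed deformation determines $F$ up to a unit of $\Lambda$. So Proposition \ref{prop:cy5}(1) gives morphisms from the framed versions of $\Dgr_A$ and $\Dcy_A$ to $\Inc_\cA$. By Theorem \ref{thm:mnev} and Lemma \ref{lem:cone} it suffices to show that they are smooth.

Suppose we are given $U(\bar\xi,\bar c_0)$ over a quotient $\bar\Lambda$ of $\Lambda$, with residues $\bar\lambda_i$, and a lifting $(\ell'_i)\in\Inc_\cA(\Lambda)$ of its lines. Lift the $\bar\lambda_i$ to elements $\lambda_i$ with sum one, taking $\lambda_i=1/N$ in the Calabi-Yau case. Put $F=\prod\ell'_i$ and $\alpha=\sum\lambda_i\,d\ell'_i/\ell'_i$.

By Lemma \ref{lem:free}, $\alpha$ maps $D(F)$ to $S_\Lambda$, and its kernel $L'$ is free on $\theta_j-\alpha(\theta_j)E$, $j=1,2$. The kernel is closed under brackets because $\alpha$ is closed. By Lemma \ref{lem:free} and Proposition \ref{prop:cy5}, its reduction to $\bar\Lambda$ is the span of $\bar\xi_1,\bar\xi_2$. Lift these to a homogeneous basis $\xi'_1,\xi'_2$ of $L'$, and lift $\bar c_0$ to $c_0$.

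Then $U(\xi',c_0)$ lifts the given deformation. Its lines are the $\ell'_i$ and its residues are the $\lambda_i$. By Proposition \ref{prop:cy5}(3) it is Calabi-Yau if the given deformation is.
\end{proof}

\section{Obstructions}\label{sec:obs}
We finish by comparing $\Dcy_A$ with the functor $\Def_{A,\eta}$ of \cite[\S6]{dTVdB}, whose objects are not required to be graded. Let $A$ be any algebra as in Lemma \ref{lem:regular}(2).

\begin{lemma}\label{lem:avg}
Let $\Lambda\to\bar\Lambda$ be a small extension. Let $\bar A\in\Dcy_A(\bar\Lambda)$, with homogeneous volume class $\bar\eta$. Then $(\bar A,\bar\eta)$ lifts to $\Def_{A,\eta}(\Lambda)$ if and only if $\bar A$ lifts to $\Dcy_A(\Lambda)$.
\end{lemma}
\begin{proof}
The ``if'' part follows from \S\ref{sec:cy}. For the converse, identify $\bar A$ with $A_{\bar\Lambda}$ as a graded module. Lift its multiplication, and a Hochschild cycle representing $\bar\eta$, to a homogeneous bilinear map $\tilde\mu$ and a homogeneous chain $\tilde\eta$ on $A_\Lambda$.

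An ungraded lifting can be written as $(\tilde\mu+\epsilon\phi,\tilde\eta+\epsilon\psi)$. Associativity and the cycle condition are inhomogeneous linear equations for $(\phi,\psi)$. Their linear parts respect the grading, and their constant terms have degrees $0$ and $\ell$. So the components of $\phi$ and $\psi$ in degrees $0$ and $\ell$ also form a solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
A hull is smooth over its functor. So a map $H\to\bar\Lambda$ lifts if and only if the corresponding element of $\Dcy_A(\bar\Lambda)$ does. Now apply Lemma \ref{lem:avg}.
\end{proof}

\begin{corollary}
The least dimension in which the functors $\Dcy_A$ satisfy Murphy's law is four. For noetherian Artin-Schelter regular Calabi-Yau algebras the least such dimension is four or five.
\end{corollary}
\begin{proof}
For $d\le3$ the functor $\Def_{A,\eta}$ is unobstructed by \cite[Cor.\ 12.5, Lemma 12.6]{dTVdB}. So $\Dcy_A$ is smooth by Lemma \ref{lem:avg}. The rest is Theorems \ref{thm:A} and \ref{thm:B}.
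\end{proof}

\appendix
\section{Two technical results on flatness}\label{app}
Since $\m$ is nilpotent, Nakayama's lemma holds for all $\Lambda$-modules. A flat $\Lambda$-module is free on any lifting of a basis of its reduction.

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item Let $X\to Y$ be a map of $\Lambda$-modules which is injective modulo $\m$, and let $Y$ be flat. Then the map is injective, and $X$ and $Y/X$ are flat.
\item Let $X\to Y\to Z$ be a complex of flat $\Lambda$-modules which is exact at $Y$ modulo $\m$. Then it is exact at $Y$, and the cokernel of $Y\to Z$ is flat.
\end{enumerate}
\end{lemma}
\begin{proof}
A lifting of a basis of $X/\m X$ generates $X$ and maps to part of a basis of $Y$. This proves (1). For (2), apply (1) to the map $Y/\operatorname{im}X\to Z$.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $B'$ be a deformation of a graded algebra $B$, and let the $B'$-module $X'$ be a deformation of $X$. Let $Y\subset X$ be a graded submodule with generators and relations in degrees at most $r$, such that $Y_i=X_i$ for $i\le r$. Then the submodule $Y'\subset X'$ generated by the elements of degree at most $r$ is a deformation of $Y$, and $X'/Y'$ is flat.
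\end{lemma}
\begin{proof}
Let $F_1\to F_0\to Y\to0$ be a free presentation with generators in degrees at most $r$. Lift $F_0\to X$ to a map $F'_0\to X'$. In degrees at most $r$ this map is surjective, and so it splits over $\Lambda$. Hence $F_1\to F_0$ lifts to a map from $F'_1$ into its kernel. The induced map $\operatorname{coker}(F'_1\to F'_0)\to X'$ has image $Y'$, and it reduces to the inclusion $Y\subset X$. Now apply Lemma \ref{lem:flat}(1).
\end{proof}

\end{document}
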